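\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Identifiability of the Gaussian part of limits on Wiener chaos of general order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak limit of multiple Wiener integrals of order $q$ can be written as a polynomial in independent Gaussian variables carrying weights $1,\ldots,q$. The variables of weight $q$ contribute an independent Normal summand. Assaad asked whether its variance, the primitive variance, is determined by the limit law. We prove that this is so if and only if $q\leq2$. When $q\geq2m+3$, it is not determined even by the joint limit law of all contractions of the Malliavin derivatives of order at most $m$. We then measure the size of the ambiguity: for every $s<(q-2)/(q-1)$, there is one law of variance $1$ which admits every primitive variance in $[0,s]$. Finally, we give a formula that recovers the primitive variance from the joint law of finitely many correlated copies.
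\end{abstract}

\section{Introduction}

Normal convergence inside a fixed Wiener chaos is by now very well understood. Nualart and Peccati \cite{NuP} characterized it by the fourth moment and by the contractions of the kernels, and Nualart and Ortiz-Latorre \cite{NuO} by the norm of the Malliavin derivative. Nourdin and Peccati \cite{NP} made these criteria quantitative through Stein's method, and a criterion involving the second derivative appears in \cite{NPR}. Thus, when the whole sequence becomes Normal, this can be read equally well from the laws, the kernels or the derivatives.

\bigskip

In general only a part of the sequence becomes Normal. In the second chaos every limit has the form
\begin{equation}
\sigma Z+\sum_{i}\lambda_i(\eta_i^2-1),\label{eqn_second}
\end{equation}
where $Z,\eta_1,\eta_2,\ldots$ are independent standard Normal variables; see Sevastyanov \cite{Sev} and Nourdin and Poly \cite{NPoly}. The number $\sigma^2$ is the variance carried by the eigenvalues that tend to zero. It can be recovered from the characteristic function of the limit.

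\bigskip

For higher orders, Herry, Malicet and Poly \cite{HMP} proved that limits of Gaussian polynomials of bounded degree are again Gaussian polynomials. Assaad \cite{Assaad} represents the limits of the $q$th chaos by weighted polynomials. In such a polynomial, a variable of weight $w$ stands for an asymptotically Normal sequence of order $w$, and each monomial has total weight $q$. A similar structure occurs in Kallenberg's work on rotatable arrays \cite{Kal}. We write $\mathcal{W}_q$ for the space of weighted polynomials and $v_k(F)$ for the variance of the part of $F\in\mathcal{W}_q$ having ordinary degree $k$. The part of degree $1$ is Normal and independent of the rest. Its variance $v_1(F)$, the \emph{primitive variance}, plays the role of $\sigma^2$ in (\ref{eqn_second}).

\bigskip

The following question is raised in Section 9 of \cite{Assaad}: \emph{is the primitive variance determined by the law of $F$?} A positive answer would mean that the limit law tells us how much of a sequence obeys a central limit theorem. Our purpose is to answer this question for every $q$.

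\bigskip

The answer is positive for $q\leq2$ and negative for every $q\geq3$ (Corollary \ref{cor_answer}). Our main result (Theorem \ref{thm_main}) shows that Malliavin derivatives of low order do not restore identifiability. If $q\geq2m+3$, there are two sequences in the $q$th chaos, one with a Normal part and one without, for which all scalar contractions of
\[
X,\ DX,\ \ldots,\ D^mX
\]
have the same joint limit law. For $q\geq5$ this covers the pair $(X,\|DX\|^2)$, which is all that the Nourdin-Peccati bound uses.

\bigskip

We also describe how far the profile $(v_1,\ldots,v_q)$ can move while the law stays fixed (Theorem \ref{thm_profile}). Any two positive profiles with the same values of
\[
\sum_k v_k\qquad\text{and}\qquad\sum_k kv_k
\]
are realized by one law. The two constraints are necessary if one asks for equality in law jointly with the Euclidean norm of the underlying Gaussian vector. In the positive direction, Theorem \ref{thm_copies} expresses $v_1(F)$ through the joint law of $2^q$ correlated copies of $F$. We take from \cite{Assaad} the question and its setting; our proofs do not use the representation theorems of \cite{Assaad} or \cite{HMP}.

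\bigskip

Section \ref{sec_tools} fixes the notation and recalls two known results. In Section \ref{sec_Stein} we study conditionally Normal elements of $\mathcal{W}_q$ and the sequences that converge to them. The main result is proved in Section \ref{sec_main}. Section \ref{sec_profile} deals with profiles, and Section \ref{sec_copies} with correlated copies.

\section{\label{sec_tools}Elements of Wiener chaos and tools}

\subsection{Wiener space}

We refer to \cite{NPbook} for the material of this subsection. Let $W$ be an isonormal Gaussian process over an infinite-dimensional separable Hilbert space $\mathfrak{H}$. The $q$th chaos $\mathcal{H}_q$ consists of the multiple integrals $I_q(f)$. The Malliavin derivative is $D$, and the Ornstein-Uhlenbeck generator $L$ acts on $\mathcal{H}_q$ as multiplication by $-q$.

We write $h_k=H_k/\sqrt{k!}$ for the normalized Hermite polynomials. For a standard Normal $\xi$,
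\begin{equation}
h_k'=\sqrt{k}\,h_{k-1},\qquad \E\big[h_k^{(l)}(\xi)^2\big]=(k)_l,\qquad \E[h_k(\xi)^4]\leq9^k,\label{eqn_hermite}
\end{equation}
where $(k)_l=k(k-1)\cdots(k-l+1)$ and $(k)_0=1$. The last estimate is hypercontractivity. On $\R^n$ with its standard Gaussian measure we have $L=\Delta-x\cdot\nabla$, and $\mathcal{H}_d(\R^n)$ is the space of polynomials $P$ such that $LP=-dP$.

\begin{lemma}\label{lem_known}\
\begin{enumerate}
\item (Nourdin-Peccati \cite{NP,NPbook}) If $X\in\mathbb{D}^{1,2}$ is centered, has a density and has variance $s>0$, then
\[
d_{TV}\big(X,\mathcal{N}(0,s)\big)\leq\frac2s\,\E\big|s-\langle DX,-DL^{-1}X\rangle_{\mathfrak{H}}\big|.
\]
\item (Nualart-Peccati \cite{NuP}) Let $g_N$ be symmetric kernels. If $I_q(g_N)$ has variance $1$ and converges in law to $\mathcal{N}(0,1)$, then $\|g_N\otimes_rg_N\|\to0$ for $1\leq r\leq q-1$.
\end{enumerate}
\end{lemma}

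\subsection{Weighted chaos}

Let $\{Z_{w,i}:1\leq w\leq q,\ i\geq1\}$ be independent standard Normal variables. We say that $Z_{w,i}$ has \emph{weight} $w$. To a finitely supported family $\alpha=(\alpha_{w,i})$ of nonnegative integers we associate
\[
h_\alpha=\prod_{w,i}h_{\alpha_{w,i}}(Z_{w,i}),\qquad\text{of weight }\sum_{w,i}w\,\alpha_{w,i}\text{ and degree }\sum_{w,i}\alpha_{w,i}.
\]
These variables are orthonormal. The space $\mathcal{W}_q$ is the closed span in $L^2$ of those having weight $q$.

For $F\in\mathcal{W}_q$, let $v_k(F)$ be the squared norm of its projection on the $h_\alpha$ of degree $k$. We call $(v_1(F),\ldots,v_q(F))$ the \emph{profile} of $F$. The part of degree $q$ involves only variables of weight $1$, so it is an ordinary multiple integral of order $q$. The part of degree $1$ is linear in the variables of weight $q$, which occur nowhere else in $F$.

\subsection{The random variables $\mathcal{C}_G(X)$}

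Suppose $X$ is a polynomial in $W(e_1),\ldots,W(e_M)$, with the $e_c$ orthonormal, and let $\partial_c$ be the derivative in the $c$th variable. For a finite multigraph $G$ without loops, define
\begin{equation}
\mathcal{C}_G(X)=\sum_{c:E(G)\to\{1,\ldots,M\}}\ \prod_{a\in V(G)}\Big[\Big(\prod_{e\ni a}\partial_{c(e)}\Big)X\Big].\label{eqn_contraction}
\end{equation}
In words, we place $D^jX$ at each vertex of degree $j$ and contract along the edges. A single vertex gives $X$, a single edge gives $\|DX\|^2$, and a cycle of length four gives $\|D^2X\otimes_1D^2X\|^2$.

We denote by $\mathcal{G}_m$ the set of multigraphs as above whose degrees are all at most $m$. Convergence in law of $(\mathcal{C}_G(X_N))_{G\in\mathcal{G}_m}$ means convergence of every finite subfamily.

\section{\label{sec_Stein}Stein's method and conditionally Normal limits}

All our examples have the following form.

\begin{description}
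\item[Assumption A] $F$ is a nonzero finite sum
\[
F=\sum_iZ_iP_i(x).
\]
Here $x=(x_1,\ldots,x_n)$ consists of distinct variables of weight $1$, and $P_i\in\mathcal{H}_{d_i}(\R^n)$ with $0\leq d_i\leq q-1$. The $Z_i$ are distinct variables, none of them among the $x_j$, and $Z_i$ has weight $w_i=q-d_i$.
\end{description}

Such an $F$ belongs to $\mathcal{W}_q$, and
\begin{equation}
v_k(F)=\sum_{i:\,d_i=k-1}\E[P_i(x)^2].\label{eqn_profile}
\end{equation}
We attach to it the polynomials
\[
K_F(x,y)=\sum_iP_i(x)P_i(y),\qquad S_F(x)=K_F(x,x).
\]
Given $x$, the law of $F$ is $\mathcal{N}(0,S_F(x))$.

\bigskip

To approximate $F$, realize $x_1,\ldots,x_n$ and further variables $\xi_{i,r}$ as the values of $W$ on an orthonormal system. Put
\begin{equation}
X_N=\sum_iU_{i,N}P_i(x),\qquad U_{i,N}=\frac1{\sqrt N}\sum_{r=1}^Nh_{w_i}(\xi_{i,r}).\label{eqn_XN}
\end{equation}
Since $w_i+d_i=q$, we have $X_N\in\mathcal{H}_q$. We call $\{X_N\}$ the sequence \emph{associated} with $F$.

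\subsection{Convergence of $X_N$}

The second part of the next proposition interprets the primitive variance in terms of the sequence alone.

\begin{proposition}\label{prop_sequence}
Under Assumption A, the following hold.
\begin{enumerate}
\item $d_{TV}(X_N,F)\leq2\cdot3^{q-1}/\sqrt N$.
\item $v_1(F)$ is the largest value of $\limsup_N\E[X_NY_N]^2$ over all sequences $Y_N\in\mathcal{H}_q$ of variance $1$ that converge in law to $\mathcal{N}(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $S_F$ is a nonzero sum of squares of polynomials, $S_F(x)>0$ almost surely. Fix such an $x$ and regard $X_N$ as a function of the $\xi_{i,r}$. It is a nonconstant polynomial, so it has a density, and its variance is $S_F(x)$. By (\ref{eqn_hermite}), with $D$ and $L$ acting on the $\xi_{i,r}$ only,
\[
\langle DX_N,-DL^{-1}X_N\rangle=\sum_iP_i(x)^2V_i,\qquad V_i=\frac1N\sum_{r=1}^Nh_{w_i-1}(\xi_{i,r})^2.
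\]
Moreover $\E|V_i-1|\leq3^{q-1}/\sqrt N$. We apply the first part of Lemma \ref{lem_known} and then average over $x$. This proves the first statement.

For the second, write $Y_N=I_q(g_N)$ with $g_N$ symmetric. If $d_i\geq1$, then $U_{i,N}P_i(x)=I_q(a_N\otimes b)$, where $a_N\in\mathfrak{H}^{\otimes w_i}$ and $b\in\mathfrak{H}^{\otimes d_i}$ have norms independent of $N$. Viewing $g_N$ as an operator between these two spaces, we get
\[
|\langle g_N,a_N\otimes b\rangle|\leq\|g_N\otimes_{d_i}g_N\|^{1/2}\|a_N\|\,\|b\|.
\]
This tends to $0$ by the second part of Lemma \ref{lem_known}. The terms of (\ref{eqn_XN}) with $d_i=0$ add up to an asymptotically Normal element of $\mathcal{H}_q$ with variance $v_1(F)$. The Cauchy-Schwarz inequality now gives the upper bound. When $v_1(F)>0$, the bound is attained by normalizing this element.
\end{proof}

\subsection{Convergence of the contractions}

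The law of $F$ depends only on the values of $K_F$ on the diagonal. We now show that the derivatives of order at most $m$ see only the Taylor expansion of $K_F$ to order $2m$ along the diagonal.

\begin{proposition}\label{prop_jets}
Let $F$ and $F'$ satisfy Assumption A with the same $q$ and $n$, and let $\{X_N\}$ and $\{X_N'\}$ be the associated sequences. Suppose that all partial derivatives of $K_F-K_{F'}$ of order $0,1,\ldots,2m$ vanish on $\{x=y\}$. Then $(\mathcal{C}_G(X_N))_{G\in\mathcal{G}_m}$ and $(\mathcal{C}_G(X'_N))_{G\in\mathcal{G}_m}$ converge in law to the same limit.
\end{proposition}

\begin{proof}
For multi-indices $\alpha,\beta$ on $\R^n$ and $l\geq0$, set
\[
A_\alpha=\sum_iZ_i\,\partial^\alpha P_i(x),\qquad B_{l,\alpha,\beta}=\sum_i(w_i)_l\,\partial^\alpha P_i(x)\,\partial^\beta P_i(x).
\]
Fix $G\in\mathcal{G}_m$. In (\ref{eqn_contraction}), each edge is labelled either by some $x_j$ or by some $\xi_{i,r}$. Fix the set $J$ of edges of the second kind, as well as the labels of all other edges. The number of these choices does not depend on $N$. At a vertex $a$, the edges outside $J$ produce a derivative $\partial^{\alpha_a}$ in $x$. If $l_a$ is the number of edges of $J$ at $a$, then $|\alpha_a|+l_a\leq m$.

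A mixed derivative of $X_N$ in two different variables $\xi_{i,r}$ is zero. Hence all edges in a connected component of $(V(G),J)$ must carry the same label, and the sum over the labels of $J$ factors over the components. An isolated vertex $a$ contributes $\sum_iU_{i,N}\partial^{\alpha_a}P_i(x)$. A component with vertex set $T$ and $|T|\geq2$ contributes
\[
\sum_i\Big(\prod_{a\in T}\partial^{\alpha_a}P_i(x)\Big)\,N^{-|T|/2}\sum_{r=1}^N\prod_{a\in T}h_{w_i}^{(l_a)}(\xi_{i,r}).
\]
If $|T|\geq3$, this tends to $0$ in $L^1$. If $T=\{a,b\}$, then $l_a=l_b=:l$, because $G$ has no loops. In that case the expression tends in probability to $B_{l,\alpha_a,\alpha_b}$, by the law of large numbers and (\ref{eqn_hermite}).

By the central limit theorem, $(x,(U_{i,N})_i)$ converges in law to $(x,(Z_i)_i)$. Slutsky's lemma therefore gives the joint convergence of the $\mathcal{C}_G(X_N)$. Each limit is a polynomial, depending only on $G$ and $n$, in the variables
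\[
A_\alpha\quad(|\alpha|\leq m),\qquad B_{l,\alpha,\beta}\quad(|\alpha|+l\leq m,\ |\beta|+l\leq m).
\]
Given $x$, the vector $(A_\alpha)$ is centered Gaussian with covariances $B_{0,\alpha,\beta}$. So it remains to check that these functions $B_{l,\alpha,\beta}$ are the same for $F$ and $F'$. Since $(q+L)P_i=w_iP_i$,
\[
B_{l,\alpha,\beta}=\partial_x^\alpha\partial_y^\beta\prod_{j=0}^{l-1}(q-j+L_x)\,K_F(x,y)\Big|_{y=x}.
\]
The differential operator on the right has order at most $|\alpha|+|\beta|+2l\leq2m$, so the hypothesis applies.
\end{proof}

\section{\label{sec_main}Non-identifiability of the primitive variance}

\subsection{A kernel vanishing on the diagonal}

In view of Proposition \ref{prop_jets}, we need a kernel that vanishes to high order on the diagonal, respects the chaos decomposition, and has a nonzero constant component. Two variables $x_1,x_2$ are enough.

\begin{lemma}\label{lem_kernel}
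For each $m\geq0$ there is a symmetric polynomial $K(x,y)$ on $\R^2\times\R^2$ with the following properties.
\begin{enumerate}
\item All partial derivatives of $K$ of order at most $2m+1$ vanish on $\{x=y\}$.
\item $K=1+\sum_{d=1}^{2m+2}K_d$, where $K_d\in\mathcal{H}_d(\R^2)\otimes\mathcal{H}_d(\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=x_1y_2-x_2y_1$ and consider the Mehler-type kernel
\[
\Phi_\varepsilon(x,y)=\exp\Big(\varepsilon\omega-\frac{\varepsilon^2}2|x-y|^2\Big).
\]
We take for $K$ the coefficient of $\varepsilon^{2m+2}$ in $(-1)^{m+1}\Phi_\varepsilon$, that is,
\begin{equation}
K(x,y)=\sum_{j=0}^{m+1}\frac{(-1)^j\,\omega^{2j}}{(2j)!\,(m+1-j)!}\Big(\frac{|x-y|^2}2\Big)^{m+1-j}.\label{eqn_K}
\end{equation}
This polynomial is symmetric and has degree at most $2m+2$ in each of $x$ and $y$. Since $\omega=x_1(y_2-x_2)-x_2(y_1-x_1)$, every term vanishes to order $2m+2$ on the diagonal. This is the first property.

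Next, we have $\nabla_x\log\Phi_\varepsilon=\varepsilon(y_2,-y_1)-\varepsilon^2(x-y)$ and $\Delta_x\log\Phi_\varepsilon=-2\varepsilon^2$. Therefore
\[
\frac{L_x\Phi_\varepsilon}{\Phi_\varepsilon}=\varepsilon^2\big(|x|^2+|y|^2-x\cdot y-2\big)-(\varepsilon+2\varepsilon^3)\,\omega+\varepsilon^4|x-y|^2.
\]
Both this expression and $\Phi_\varepsilon$ are unchanged when $(x,y,\varepsilon)$ is replaced by $(y,x,-\varepsilon)$. It follows that $L_x\Phi_\varepsilon=L_y\Phi_\varepsilon$, and hence $L_xK=L_yK$. The operator $L_x-L_y$ acts on $\mathcal{H}_d(\R^2)\otimes\mathcal{H}_{d'}(\R^2)$ as multiplication by $d'-d$. So only components with $d=d'$ occur in $K$.

It remains to compute the constant component $\E[K(x,y)]$, where $x$ and $y$ are independent standard Gaussian vectors. The vectors $u=(x-y)/\sqrt2$ and $u'=(x+y)/\sqrt2$ are again independent and standard, and $\omega=u_1u_2'-u_2u_1'$. Integrating first in $u'$,
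\[
\E[\Phi_\varepsilon]=\E\big[e^{-\varepsilon^2|u|^2/2}\big]=\frac1{1+\varepsilon^2}.
\]
For small $|\varepsilon|$, the power series of $\Phi_\varepsilon$ is dominated by the integrable function $\exp(|\varepsilon\omega|+\varepsilon^2|x-y|^2/2)$. We may thus compare coefficients, and we obtain $\E[K]=1$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm_main}
(Non-identifiability) Let $m\geq0$ and $q\geq2m+3$. There are $F,F'\in\mathcal{W}_q$ satisfying Assumption A, with associated sequences $\{X_N\}$ and $\{X_N'\}$ in $\mathcal{H}_q$, such that:
\begin{enumerate}
\item $F$ and $F'$ have the same law;
\item $v_1(F)=1$ and $v_1(F')=0$;
\item $(\mathcal{C}_G(X_N))_{G\in\mathcal{G}_m}$ and $(\mathcal{C}_G(X_N'))_{G\in\mathcal{G}_m}$ converge in law to the same limit.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K$ from Lemma \ref{lem_kernel}. Each $K_d$ is a real symmetric tensor over the finite-dimensional space $\mathcal{H}_d(\R^2)$. Diagonalize these tensors and separate the positive eigenvalues from the negative ones. This gives
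\[
K(x,y)=1+\sum_{i\geq1}P_i(x)P_i(y)-\sum_{i\geq1}P_i'(x)P_i'(y).
\]
The sums are finite, and each $P_i$ or $P'_i$ lies in some $\mathcal{H}_d(\R^2)$ with $1\leq d\leq2m+2\leq q-1$. Choose variables with the weights required by Assumption A and set
\[
F=Z_0+\sum_{i\geq1}Z_iP_i(x),\qquad F'=\sum_{i\geq1}Z_i'P_i'(x).
\]
Then $K_F-K_{F'}=K$. In particular $S_{F'}=S_F\geq1$, so $F'$ is nonzero and the first statement holds. The second follows from (\ref{eqn_profile}), and the third from Proposition \ref{prop_jets}.
\end{proof}

\bigskip

By Proposition \ref{prop_sequence}, the total variation distance between $X_N$ and $X_N'$ is at most $4\cdot3^{q-1}/\sqrt N$. Yet $X_N$ contains an independent, asymptotically Normal summand of variance $1$, while $X'_N$ is asymptotically orthogonal to every normalized sequence in $\mathcal{H}_q$ with a standard Normal limit.

\begin{corollary}\label{cor_answer}
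The primitive variance on $\mathcal{W}_q$ is determined by the law if and only if $q\leq2$. For $q\geq3$, the elements whose law admits another primitive variance are dense in $\mathcal{W}_q$.
\end{corollary}

\begin{proof}
If $q=1$, then $v_1(F)=\E[F^2]$. The case $q=2$ is classical. By the spectral theorem, $F$ has the form (\ref{eqn_second}) with $\sum\lambda_i^2<\infty$ and $\sigma^2=v_1(F)$. As $t\to\infty$, dominated convergence gives
\[
-\frac2{t^2}\log\big|\E[e^{itF}]\big|=\sigma^2+\frac1{2t^2}\sum_i\log(1+4\lambda_i^2t^2)\longrightarrow\sigma^2.
\]

For $q\geq3$, take $F,F'$ from Theorem \ref{thm_main} with $m=0$. Let $Y\in\mathcal{W}_q$ depend on finitely many variables; such $Y$ are dense. We may write $F$ and $F'$ in variables not used by $Y$. Then $Y+\delta F$ and $Y+\delta F'$ have the same law, and their primitive variances differ by $\delta^2$. Let $\delta\to0$.
\end{proof}

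\subsection{An example in the third chaos}

For $m=0$, formula (\ref{eqn_K}) reads $K=\frac12(|x-y|^2-\omega^2)$. Let $x_1,x_2,a,b$ have weight $1$, let $Y_1,Y_2$ have weight $2$, and let $Z$ have weight $3$. After multiplication by $2$, the construction gives
\begin{align*}
F&=2Z+(x_1^2-x_2^2)\,a+2x_1x_2\,b,\\
F'&=2x_1Y_1+2x_2Y_2+(x_1^2+x_2^2-2)\,a.
\end{align*}
This pair can be checked by hand. With $R=x_1^2+x_2^2$, the two conditional variances are
\[
4+R^2\qquad\text{and}\qquad4R+(R-2)^2,
\]
which are equal. The profiles are $(4,0,8)$ and $(0,8,4)$.

\section{\label{sec_profile}Profiles with a common law}

In the last example, both profiles satisfy $\sum v_k=12$ and $\sum kv_k=28$. By increasing the dimension of $x$, we can realize any change between positive profiles that respects these two sums.

\begin{theorem}\label{thm_profile}
Let $q\geq3$, and let $\mathcal{V}$ be a nonempty compact subset of $[0,\infty)^2\times(0,\infty)^{q-2}$. The following are equivalent.
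\begin{enumerate}
\item The sums $\sum_kv_k$ and $\sum_kkv_k$ are constant on $\mathcal{V}$.
\item There are a finite vector $\zeta$ of distinct variables $Z_{w,i}$ and polynomials $F_v\in\mathcal{W}_q$ in $\zeta$, indexed by $v\in\mathcal{V}$, such that $F_v$ has profile $v$ and the law of $(F_v,|\zeta|^2)$ does not depend on $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the second statement, and let $F\in\mathcal{W}_q$ be a polynomial in $\zeta=(\zeta_1,\ldots,\zeta_M)$. Two Gaussian integrations by parts give
\[
\E\big[F^2(\zeta_c^2-1)\big]=2\E\big[(\partial_cF)^2\big]+2\E\big[F\,\partial_c^2F\big].
\]
The last term is zero, because $\partial_c^2F$ is a combination of $h_\alpha$ of weight less than $q$. Summing over $c$,
\[
\E\big[F^2(|\zeta|^2-M)\big]=2\sum_kkv_k(F).
\]
Since also $\E[F^2]=\sum_kv_k(F)$, the first statement follows.

\bigskip

Conversely, assume the first statement. Let $x\in\R^n$, where $n\geq2$ will be chosen below. Put $R=|x|^2$, $n_j=n+2j$ and $\mu_j=\E[R^j]$, so that $\mu_{j+1}=n_j\mu_j$.

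By the addition formula for spherical harmonics (Chapter IV of \cite{SW}), $R^j$ is a finite sum of squares of real harmonic polynomials $Y$ that are homogeneous of degree $j$. Each such $Y$ satisfies $LY=-jY$ and $\Delta(RY)=2n_jY$. Consequently
\[
L\big((R-n_j)Y\big)=-(j+2)(R-n_j)Y.
\]
Thus
\[
A_j=\frac{R^j}{\mu_j}\qquad\text{and}\qquad B_j=\frac{R^j(R-n_j)^2}{n_j^2\mu_j}
\]
are sums of squares of elements of $\mathcal{H}_j(\R^n)$ and $\mathcal{H}_{j+2}(\R^n)$, respectively. Expanding the square in $B_j$, we find
\begin{equation}
B_j-\frac2{n_j}A_{j+2}=A_j-2A_{j+1}+A_{j+2},\qquad\E[A_j]=1,\qquad\E[B_j]=\frac2{n_j}.\label{eqn_exchange}
\end{equation}

Let $e_1,\ldots,e_q$ be the standard basis of $\R^q$. The vectors $e_{j+1}-2e_{j+2}+e_{j+3}$, $0\leq j\leq q-3$, form a basis of $\{u:\sum u_k=\sum ku_k=0\}$. So, for a fixed $v^*\in\mathcal{V}$, every $v\in\mathcal{V}$ can be written as
\[
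v=v^*+\sum_{j=0}^{q-3}\lambda_j(v)\,(e_{j+1}-2e_{j+2}+e_{j+3}).
\]
By compactness, there is a constant $\Lambda$ with $|\lambda_j(v)|\leq\Lambda$ for all $j$ and $v$. Consider
\begin{equation}
S=\sum_{k=1}^qv_kA_{k-1}+\sum_{j=0}^{q-3}\big(\Lambda-\lambda_j(v)\big)\Big(B_j-\frac2{n_j}A_{j+2}\Big).\label{eqn_S}
\end{equation}
By (\ref{eqn_exchange}), the terms containing $\lambda_j(v)$ cancel. Hence the polynomial $S$ does not depend on $v$.

Choose $n$ so large that $v_k\geq4\Lambda/n$ for all $k\geq3$ and $v\in\mathcal{V}$. Then the total coefficient of each $A_j$ and each $B_j$ in (\ref{eqn_S}) is nonnegative. List the polynomials in the sums of squares for $A_0,\ldots,A_{q-1}$ and $B_0,\ldots,B_{q-3}$, and multiply each by the square root of the corresponding coefficient. We obtain polynomials $P_i^v\in\mathcal{H}_{d_i}(\R^n)$ with $\sum_i(P_i^v)^2=S$. The index set and the degrees $d_i\leq q-1$ do not depend on $v$.

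Set $F_v=\sum_iZ_iP_i^v(x)$ as in Assumption A, and $\zeta=(x,(Z_i)_i)$. The polynomials $B_j$ and $A_{j+2}$ contribute to the same entry of the profile, and $\E[B_j-\frac2{n_j}A_{j+2}]=0$. So (\ref{eqn_profile}) shows that $F_v$ has profile $v$. Finally, given $x$, the variable $F_v$ is the scalar product of the standard Gaussian vector $(Z_i)_i$ with a vector of length $\sqrt{S(x)}$. By rotation invariance, the conditional law of $(F_v,|\zeta|^2)$ does not depend on $v$.
\end{proof}

\begin{corollary}\label{cor_range}
Let $q\geq3$ and $0<s<\frac{q-2}{q-1}$. There is a probability law of variance $1$ which, for every $t\in[0,s]$, is the law of an element of $\mathcal{W}_q$ with primitive variance $t$.
\end{corollary}

\begin{proof}
The probability vector $se_1+(1-s)e_q$ has mean $q-(q-1)s$, which lies in $(2,q)$. A small perturbation gives a probability vector $v$ with $v_1=s$, with $v_k>0$ for $k\geq2$, and with mean still in $(2,q)$. Every number in $(2,q)$ is also the mean of a probability vector $v'$ with $v_1'=0$ and $v_k'>0$ for $k\geq2$. Choose $v'$ with the same mean as $v$, and apply Theorem \ref{thm_profile} to the segment joining them.
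\end{proof}

\begin{remark}
If a profile of total mass $1$ has $v_1=s$, its mean is at most $q-(q-1)s$. If it has $v_1=0$, its mean is at least $2$. So the constant $\frac{q-2}{q-1}$ cannot be increased for identities in law that hold jointly with $|\zeta|^2$. We do not know whether the law of $F$ alone always determines $\sum_kkv_k(F)$. Similarly, the condition $q\geq2m+3$ in Theorem \ref{thm_main} is optimal for $m=0$ by Corollary \ref{cor_answer}, but we do not claim optimality for $m\geq1$.
\end{remark}

\section{\label{sec_copies}Recovery from correlated copies}

We end by showing that a finite-dimensional law does determine the primitive variance, for every $F\in\mathcal{W}_q$. Assumption A is not needed here.

\bigskip

If two isonormal processes have correlation $\rho$, the corresponding copies of an integral of order $w$ have correlation $\rho^w$. This dictates how to define correlated copies in $\mathcal{W}_q$. Take independent standard Normal variables $Z_{w,i}^{\mathbf{a}}$, indexed also by the words $\mathbf{a}\in\{1,\ldots,q\}^w$. For a unit vector $u\in\R^q$, put
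\[
Z_{w,i}(u)=\sum_{\mathbf{a}}Z_{w,i}^{\mathbf{a}}\,u_{a_1}\cdots u_{a_w},\qquad\text{so that}\qquad\E[Z_{w,i}(u)Z_{w,i}(u')]=(u\cdot u')^w.
\]
For each fixed $u$ these variables are independent and standard Normal. Substituting them into $F$ gives a copy $F(u)$ of $F$.

For the sequences (\ref{eqn_XN}), the multivariate central limit theorem identifies the $F(u)$ as the joint limits of $X_N$ evaluated on $\sum_au_aW^a$, where $W^1,\ldots,W^q$ are independent copies of $W$. We combine the copies by polarization, as is usual in decoupling theory \cite{dlPG}.

\begin{theorem}\label{thm_copies}
For $F\in\mathcal{W}_q$, let
\[
\widetilde F=2^{-q}\sum_{\epsilon\in\{-1,1\}^q}\epsilon_1\cdots\epsilon_q\,F(\epsilon/\sqrt q).
\]
Then $\widetilde F$ has a positive characteristic function, and
\[
v_1(F)=-\frac{2q^q}{q!}\lim_{t\to\infty}\frac1{t^2}\log\E\big[e^{it\widetilde F}\big].
\]
\end{theorem}

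\begin{proof}
Let $h_\alpha$ have weight $q$ and degree $k$. Up to a constant, $h_\alpha(u)$ is the projection of $\prod Z_{w,i}(u)^{\alpha_{w,i}}$ on the $k$th chaos of the variables $Z_{w,i}^{\mathbf{a}}$. This product is a homogeneous polynomial of degree $q$ in $u$. The signed average removes every monomial except $u_1\cdots u_q$, which it replaces by $q^{-q/2}$.

Thus $\widetilde h_\alpha$ is a combination of products of $k$ variables whose words, taken together, contain each of the letters $1,\ldots,q$ exactly once. The factors of such a product are distinct, so the projection leaves it unchanged. Since $F\mapsto\widetilde F$ is a linear contraction in $L^2$, we obtain
\[
\widetilde F=\widetilde F_1+Y.
\]
Here $\widetilde F_1$ is Normal with variance $q!\,q^{-q}v_1(F)$ and is independent of $Y$. After enumerating the variables as $\zeta_1,\zeta_2,\ldots$, the remainder has the form
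\[
Y=\sum_Ic_I\prod_{j\in I}\zeta_j,\qquad\sum_Ic_I^2<\infty.
\]
Each set $I$ has at least two elements, and exactly one of them has the letter $1$ in its word.

Let $\mathcal{F}$ be the $\sigma$-field generated by the variables whose words do not contain the letter $1$. Given $\mathcal{F}$, the variable $Y$ is linear in the remaining variables. It is therefore centered Normal with variance $T=\E[Y^2\,|\,\mathcal{F}]$, and
\[
\E\big[e^{it\widetilde F}\big]=\exp\Big(-\frac{t^2q!\,v_1(F)}{2q^q}\Big)\,\E\big[e^{-t^2T/2}\big].
\]
For every $\eta>0$, the last factor lies between $\mathbb{P}(T<\eta)e^{-t^2\eta/2}$ and $1$. So it suffices to prove that $\mathbb{P}(T<\eta)>0$.

Every $I$ contains the index of an $\mathcal{F}$-measurable variable. We can therefore choose a finite set $J$ of such indices with $\sum_{I\cap J=\emptyset}c_I^2<\eta/2$. For $0<\delta<1$, the event $B=\{|\zeta_j|\leq\delta\text{ for all }j\in J\}$ belongs to $\mathcal{F}$ and has positive probability. Conditionally on $B$, the $\zeta_j$ are still independent and centered, so the products in $Y$ are still orthogonal. Hence
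\[
\E[T\,|\,B]=\E[Y^2\,|\,B]\leq\delta^2\sum_Ic_I^2+\frac\eta2.
\]
This is less than $\eta$ when $\delta$ is small, and so $\mathbb{P}(T<\eta)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Assaad} O. J. Assaad. Weak limits of multiple Wiener integrals: representation, extraction, and realization. arXiv:2608.12492, 2026.

\bibitem{dlPG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly. Limit distributions for polynomials with independent and identically distributed entries. arXiv preprint, 2024.

\bibitem{Kal} O. Kallenberg. Random arrays and functionals with multivariate rotational symmetries. \emph{Probab. Theory Related Fields} 103 (1995), 91--141.

\bibitem{NP} I. Nourdin and G. Peccati. Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields} 145 (2009), 75--118.

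\bibitem{NPbook} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press, 2012.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257 (2009), 593--609.

\bibitem{NPoly} I. Nourdin and G. Poly. Convergence in law in the second Wiener/Wigner chaos. \emph{Electron. Commun. Probab.} 17 (2012), no. 36.

\bibitem{NuO} D. Nualart and S. Ortiz-Latorre. Central limit theorems for multiple stochastic integrals and Malliavin calculus. \emph{Stochastic Process. Appl.} 118 (2008), 614--628.

\bibitem{NuP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{Sev} B. A. Sevastyanov. A class of limit distributions for quadratic forms of normal stochastic variables. \emph{Theory Probab. Appl.} 6 (1961), 337--340.

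\bibitem{SW} E. M. Stein and G. Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\end{thebibliography}

\end{document}
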